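\documentclass[aps,pra,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\vol}{{\cal V}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\sn}[1]{\|#1\|_{\rm S}}

\begin{document}

\title{Many-body bounds on the depletion of a quenched disordered quadrupolar Bose gas at all times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quadratic theories predict that an interaction quench leaves a disordered condensate more depleted than in equilibrium, but they neglect the collisions that govern late times. We prove lower bounds for the exact many-body evolution of a three-dimensional quadrupolar Bose gas on a lattice at large filling. The bounds are uniform in time and volume, and nonperturbative in the disorder. The depletion averaged over a long time window, however late, cannot fall below its equilibrium Bogoliubov value, up to an error that vanishes as the filling and the window grow. For weak disorder this floor is the sum of the quantum depletion and the Huang-Meng deformation. The excess over the floor is at least proportional to the energy deposited by the quench, minus the energy stored in macroscopic density defects. The defect energy is negligible at all times in mesoscopic boxes. In any volume, a fixed combination of the depletion and the density fluctuations is strictly enhanced. No assumption is made about thermalization.
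\end{abstract}

\maketitle

\section{Introduction}

Ultracold gases with quadrupole-quadrupole interactions (QQI) are strongly anisotropic, although their forces decay faster than dipolar ones \cite{Bhon,Lahrz}. In a random potential, particles leave the zero-momentum state for two reasons: quantum fluctuations deplete the condensate, and the potential deforms it. At weak coupling and weak disorder, both effects are described by the Bogoliubov-Huang-Meng approximation (BHMA) \cite{HM,Gior,MG}.

The BHMA has also been applied out of equilibrium. Following work on clean gases \cite{Natu}, Chen \emph{et al.} \cite{Chen} found that an interaction quench drives a disordered gas to a steady state with enhanced depletion. Boudjem\^aa \cite{Boudj} reached the same conclusion for the depletion and the deformation of a quadrupolar condensate. Related protocols are treated in Refs.~\cite{Rad,Scoq}. These steady states belong to a quadratic theory, which conserves every quasiparticle occupation. Collisions eventually destroy them \cite{Reg}.

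Less is known beyond this approximation. The rigorous derivations of mean-field and Bogoliubov dynamics known to us, at large volume or with disorder, cover a limited range of times \cite{PPS,FK,NRS,LRZ}. Bogoliubov's depletion formula has been announced for ground states of the clean dilute gas in the thermodynamic limit \cite{OAI}, but a quench produces a finite density of excess energy. The Pitaevskii-Stringari inequality \cite{PS} bounds the momentum distribution of any state from below. It requires, however, an upper bound on the structure factor, which is usually supplied by equilibrium sum rules.

Our aim is to determine how much of the enhancement found in Refs.~\cite{Chen,Boudj} holds for the exact dynamics, at arbitrarily late times and in arbitrarily large systems.

We first write the equilibrium depletion in a given potential in terms of a response function measured over a finite time. We then use the fact that a time-averaged state is almost stationary, so that its noise is bounded below by its response. This noise inequality is well known \cite{Clerk,FHR}. The new step is to evaluate the response in an unknown late-time state. The quadratic approximation is needed only over a fixed time interval, and only for bounded exponentials of the field. Such exponentials go back to Hepp's work on the classical limit \cite{Hepp}; here they suppress rare, strongly excited regions.

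Section~\ref{EP} introduces the model and its equilibrium properties. Section~\ref{NED} states and proves the bounds, and applies them to the two types of quench considered in Ref.~\cite{Boudj}. We conclude in Sec.~\ref{conc}.

\section{Equilibrium properties}\label{EP}

\subsection{Model and Bogoliubov approximation}

A short-distance cutoff is necessary. For point quadrupoles $V({\bf k})$ grows as $k^2$. The Bogoliubov occupation $v_k^2$ then has a nonzero, direction-dependent limit at large $k$, and the depletion integral of Ref.~\cite{Boudj} diverges. We therefore use a grid, as in Ref.~\cite{MC}.

Consider $N$ bosons on a periodic cubic lattice with $\vol=L^3$ sites and filling $\rho=N/\vol\ge1$. With $\hbar=1$,
\begin{equation}
H=\sum_{x,y}(-J\nabla^2+U)_{xy}a_x^\dagger a_y+\frac1{2\rho}\sum_{x,y}V_{x-y}\,a_x^\dagger a_y^\dagger a_ya_x .
\end{equation}
Here $V_0$ is the contact term, and $V_x=g_qY_4^0(\theta_x)/|x|^5$ for the nearest periodic image of $x\neq0$. Large $\rho$ at fixed $J$ and $V$ is the weak-coupling limit, with many particles per healing volume. We assume
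\begin{equation}
\kappa\equiv V_0-\sum_{x\ne0}|V_x|>0,\qquad |U_x|\le U_*,\qquad \sum_xU_x=0 .
\label{ass}
\end{equation}
The QQI is summable, so the first condition holds when $|g_q|/V_0$ is below a numerical constant. The potential is any bounded realization of the disorder, for example a speckle with capped intensity.

Constants $C$ depend only on $J$, $V_0$, $\kappa$ and an upper bound on $U_*$. An overbar denotes an average over sites. We write $\sn A$ for the largest absolute row or column sum of a matrix. This norm is submultiplicative and dominates the operator norm. By Eq.~(\ref{ass}), $V\ge\kappa$ as a matrix, and the binomial series gives $\sn{V^{1/2}}\le C$.

Let $\phi>0$ minimize the Gross-Pitaevskii energy
\[
{\cal E}[\phi]=\langle\phi,(-J\nabla^2+U)\phi\rangle+\tfrac12\langle\phi^2,V\phi^2\rangle
\]
subject to $\overline{\phi^2}=1$. Then
\begin{equation}
h\phi=0,\qquad h=-J\nabla^2+{\cal U},\qquad {\cal U}=U+V\phi^2-\mu .
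\end{equation}
We have ${\cal U}\le0$ at the maximum of $\phi$ and ${\cal U}\ge0$ at its minimum. Subtracting gives $\kappa(\phi_{\max}^2-\phi_{\min}^2)\le2U_*$, and hence
\begin{equation}
|\phi_x^2-1|\le2U_*/\kappa,\qquad|{\cal U}_x|\le CU_* .
\label{maxp}
\end{equation}
Moreover $h\ge0$, because
\begin{equation}
\langle f,hf\rangle=J\sum_{\rm bonds}\phi_x\phi_y\,|f_x/\phi_x-f_y/\phi_y|^2 .
\label{gsr}
\end{equation}

Put $n_x=a_x^\dagger a_x$ and $Z_x=(n_x-\rho\phi_x^2)/\sqrt\rho$, and write $d\Gamma(A)=\sum A_{xy}a_x^\dagger a_y$. Up to a constant, $H$ equals
\begin{equation}
{\cal H}=H_{\rm K}+H_{\rm I},\qquad H_{\rm K}=d\Gamma(h),\qquad H_{\rm I}=\tfrac12\sum_xY_x^2,\qquad Y=V^{1/2}Z .
\end{equation}
This rewriting is exact, and both terms are nonnegative.

Let $u=\phi/\sqrt\vol$ and $Q=1-|u\rangle\langle u|$. The number of particles outside the deformed condensate is $N_+=d\Gamma(Q)$. Define
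\begin{equation}
K=Q\phi V\phi Q,\qquad \ell=h+2K,\qquad \Lambda=2\max(\sn h,\sn\ell)\le C .
\end{equation}
The Bogoliubov Hamiltonian is $\frac14(P\cdot hP+X\cdot\ell X)-\frac12\Tr h$, with $[X_x,P_y]=2iQ_{xy}$. Its squared frequencies $\Omega_j^2$ are the eigenvalues of $h^{1/2}\ell h^{1/2}$ on the range of $Q$, and $0<\Omega_j\le\Lambda/2$. Its ground-state covariances are
\begin{equation}
\Gamma_X=h^{1/2}(h^{1/2}\ell h^{1/2})^{-1/2}h^{1/2},\qquad
\Gamma_P=\ell^{1/2}(\ell^{1/2}h\ell^{1/2})^{-1/2}\ell^{1/2}.
\end{equation}
The equilibrium depletion, energy and density-fluctuation energy per site are
\begin{equation}
\nu_B=\frac{\Tr(\Gamma_X+\Gamma_P-2Q)}{4\vol},\qquad
e_B=\frac{\sum_j\Omega_j-\Tr h}{2\vol},\qquad
d_B=\frac{\Tr K\Gamma_X}{2\vol}.
\end{equation}
All three are nonnegative, and $\Tr\ell\Gamma_X=\Tr h\Gamma_P=\sum_j\Omega_j$.

\subsection{Results}

The weight of the soft modes is measured by
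\begin{equation}
{\cal I}=\vol^{-1}\sum_j\Omega_j^{-2}\le C\phi_{\min}^{-4}.
\label{IR}
\end{equation}
To obtain this bound, note that $\ell\ge2\kappa\phi_{\min}^2Q$. By Eq.~(\ref{gsr}) and the min-max principle, the ordered eigenvalues of $h$ are at least $(\phi_{\min}/\phi_{\max})^2$ times the ordered free energies $E_k=2J\sum_i(1-\cos k_i)$. Finally, $\vol^{-1}\sum_{k\ne0}E_k^{-1}\le C$ in three dimensions. Thus ${\cal I}$ is bounded uniformly in $L$ whenever $\phi$ is bounded below, in particular for $U_*<\kappa/2$. Also $\nu_B,d_B\le C(1+{\cal I})$.

We next express the covariances through the response. For $f=f'+if''$ in the range of $Q$, with $f'$ and $f''$ real, define the Bogoliubov flow
\begin{equation}
{\cal D}f=-\ell f''+ihf',\qquad f_t=e^{t{\cal D}}f .
\end{equation}
It conserves $\im\langle f,g\rangle$. For real $f$ one finds
\[
\im\langle f,f_t\rangle=\langle f,h^{1/2}\Omega^{-1}\sin(\Omega t)h^{1/2}f\rangle,\qquad \Omega^2=h^{1/2}\ell h^{1/2}.
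\]
For imaginary $f$, the roles of $h$ and $\ell$ are exchanged. Introduce
\begin{equation}
\gamma(f)=\int dt\,w(t)\im\langle f,f_t\rangle,\qquad
w(t)=\Big(1-\frac{|t|}{t_1}\Big)_+\frac{1-\cos\Lambda t}{\pi t}.
\end{equation}
The function $m(\omega)=\int w(t)\sin\omega t\,dt$ is the convolution of ${\rm sgn}(\omega)\Theta(\Lambda-|\omega|)$ with the Fej\'er kernel $(1-\cos t_1\omega)/(\pi t_1\omega^2)$. Hence $|m|\le1$, and $1-m(\omega)\le3/(t_1\omega)$ for $0<\omega\le\Lambda/2$. For any real matrix $G=QG$ with $\sn G\le C$, it follows that
\begin{equation}
\Big|\overline{\gamma(G\delta_x)}-\frac{\Tr G^T\Gamma_XG}{\vol}\Big|
+\Big|\overline{\gamma(iG\delta_x)}-\frac{\Tr G^T\Gamma_PG}{\vol}\Big|\le\frac{C{\cal I}}{t_1},
\label{filter}
\end{equation}
where $\delta_x$ is the unit vector at site $x$.

The BHMA is recovered for weak disorder. Let $V_k=\sum_xV_xe^{-ikx}$, $U_k=\vol^{-1/2}\sum_xU_xe^{-ikx}$ and $\varepsilon_k^2=E_k(E_k+2V_k)$. The quantum depletion and the condensate deformation are
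\begin{equation}
\tilde n_0=\frac1{2\vol}\sum_{k\ne0}\Big(\frac{E_k+V_k}{\varepsilon_k}-1\Big),\qquad
n_R=\frac\rho\vol\sum_{k\ne0}\frac{E_k^2}{\varepsilon_k^4}|U_k|^2 .
\end{equation}
The disorder average of $n_R$ is the Huang-Meng result. As $U_*\to0$, uniformly in $L$,
\begin{equation}
\nu_B-\tilde n_0\to0,\qquad \rho(1-\bar\phi^{\,2})=n_R+O(\rho U_*^3).
\label{weak}
\end{equation}
The first relation follows from Eq.~(\ref{filter}) with $G=Q$: at fixed $t_1$, $\gamma$ is uniformly continuous in $h$, $\ell$ and $Q$, which differ from their clean values by $O(U_*)$. For the second, Eq.~(\ref{maxp}) turns $h\phi=0$ into $(-J\nabla^2+2V)(\phi-1)=-U+{\rm const}+O(U_*^2)$.

\section{Non-equilibrium dynamics}\label{NED}

\subsection{Time-dependent Bogoliubov-Huang-Meng approximation}

We first recall the prediction of the quadratic theory for a quench $V^i\to V$. Each mode is a driven oscillator \cite{Rad,Scoq}, with
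\begin{equation}
\langle a_k(t)\rangle=-\sqrt\rho\,U_k\Big[\frac{1-\Delta_k\cos\varepsilon_kt}{E_k+2V_k}+i\Delta_k\frac{\sin\varepsilon_kt}{\varepsilon_k}\Big],\qquad
\Delta_k=\frac{2(V_k^i-V_k)}{E_k+2V_k^i}.
\end{equation}
The second term is the phase that carries the current. It is missing from the translation used in Ref.~\cite{Boudj}, which is a real multiple of $U_k$ at all times.

Let $\tilde n$ be the number of particles per site outside $k=0$. Adding the pair contribution \cite{Natu} and averaging over time gives
\begin{equation}
\tilde n-\tilde n_0-n_R=\frac1\vol\sum_{k\ne0}\frac{E_k+V_k}{\varepsilon_k^2}\,e_k,\qquad
e_k=\frac{(\varepsilon_k-\varepsilon_k^i)^2}{4\varepsilon_k^i}+\frac{\rho\Delta_k^2|U_k|^2}{E_k+2V_k},
\label{plateau}
\end{equation}
where $e_k$ is the energy deposited in mode $k$. The excess is therefore at least $2/\Lambda$ times the deposited energy per site. We now derive an inequality of this form without assuming that the $e_k$ are conserved.

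\subsection{Bounds for the exact evolution}

Let $\Psi(t)=e^{-iHt}\Psi_0$, where $\Psi_0$ is any $N$-particle state. From now on, brackets denote the average over a window of length $T$ starting at any time $t_0$:
\begin{equation}
\langle A\rangle=\frac2T\int_{t_0}^{t_0+T}dt\,\sin^2\frac{\pi(t-t_0)}T\,\langle\Psi(t)|A|\Psi(t)\rangle .
\end{equation}
Integration by parts and the Cauchy-Schwarz inequality give
\begin{equation}
|\langle[H,A]\rangle|\le\frac{2\pi}T\langle A^\dagger A\rangle^{1/2}.
\label{stat}
\end{equation}
This is the only property of the state that enters the proof. The results therefore also hold, with $T=\infty$, for every eigenstate and every stationary ensemble.

Define $\nu=\langle N_+\rangle/\vol$, $d=\langle H_{\rm I}\rangle/\vol$ and $e=\langle{\cal H}\rangle/\vol$. The difference $e-e_B$ is the conserved excess energy. For $\eta>0$ let
\begin{equation}
\tau=\frac1{2\vol}\sum_x\big\langle Y_x^2\,\Theta(|Y_x|-\eta\sqrt\rho)\big\rangle .
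\end{equation}
This is the part of $d$ stored on sites where the smoothed relative density deviation $V^{1/2}(n/\rho-\phi^2)$ exceeds $\eta$ in magnitude. We call these sites macroscopic defects. For comparison, the zero-point value of this deviation is $O(\rho^{-1/2})$.

\medskip
\noindent\textbf{Theorem.} \emph{For every $\delta>0$ there are $\eta>0$, $\rho_0$ and $T_0$, depending only on $\delta$, $J$, $V_0$, $\kappa$ and $U_*$, with the following property. For $\rho\ge\rho_0$ and $T\ge T_0$, and for all $L$, $U$, $\Psi_0$ and $t_0$,}
\begin{align}
\nu-\nu_B&\ge\Lambda^{-1}(e-e_B-\tau)_+-\delta(1+e+{\cal I}),\label{A}\\
\Lambda(\nu-\nu_B)+(d-d_B)&\ge e-e_B-\delta(1+e+{\cal I}),\label{B}\\
\tau&\le C\,\frac{\langle{\cal H}^2\rangle+\vol}{\eta^2\rho\,\vol}.\label{Cc}
\end{align}

\noindent\textbf{Corollary.} \emph{For every $\delta>0$ the thresholds can be chosen so that, if in addition $U_*$ is sufficiently small, independently of $L$ and $\rho$, then}
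\begin{equation}
\tilde n\ge\tilde n_0+n_R+\Lambda^{-1}(e-e_B-\tau)_+-\delta(1+e+\rho U_*^2).
\label{cor}
\end{equation}

Dropping the nonnegative term in Eqs.~(\ref{A}) and (\ref{cor}) shows that, for bounded $e$, the equilibrium value is a floor at all times. The floor is optimal, since the ground state attains $\nu_B$ as $\rho\to\infty$ at fixed $L$ \cite{LNSS}. Equation~(\ref{B}) shows that a positive excess energy always enhances the depletion or the density fluctuations. Because $\langle{\cal H}^2\rangle$ is conserved, Eq.~(\ref{Cc}) controls the defects in terms of the initial state.

\subsection{Derivation of the bounds}

Represent the averaged state by a purifying vector $\psi$, so that $\|A\psi\|^2=\langle A^\dagger A\rangle$. Write $a(f)=\sum_xf_x^*a_x$, $c=a(u)$ and $b_x=a(Q\delta_x)=a_x-u_xc$. Set
\begin{equation}
M=1+\nu+e,\qquad r_y=1+\|b_y\psi\|+\|Z_y\psi\|,\qquad
\sigma_y=M+r_y^2+\sum_z|V_{y-z}|r_z^2 .
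\end{equation}
Since $N_+=\sum b_y^\dagger b_y$ and $H_{\rm I}\ge\frac\kappa2\sum Z_y^2$, we have $\bar\sigma\le CM$.

\subsubsection{Equation of motion}

For $f=Qf$ we use the number-conserving field \cite{CD}
\begin{equation}
\Phi(f)=N^{-1/2}[a^\dagger(f)c+c^\dagger a(f)]=d\Gamma(A_f),\qquad W(f)=e^{i\Phi(f)},
\end{equation}
where $A_f=N^{-1/2}(|f\rangle\langle u|+|u\rangle\langle f|)$. The map $f\mapsto\Phi(f)$ is real-linear. Substituting $a_y=u_yc+b_y$ and computing one-body commutators gives $i[H_{\rm K},\Phi(f)]=\Phi(ihf)$ and
\begin{align}
Z_y&=\phi_y\Phi(Q\delta_y)+\rho^{-1/2}S_y,\qquad S_y=b_y^\dagger b_y-u_y^2N_+,\label{Z}\\
i[Z_y,\Phi(f)]&=-2\phi_yf_y''+R_y+R_y',\label{Zcom}\\
[\Phi(f),\Phi(g)]&=2i\im\langle f,g\rangle\Big(1-\frac{N_+}N\Big)+\frac{a^\dagger(f)a(g)-a^\dagger(g)a(f)}N .\label{ccr}
\end{align}
The remainders are
\begin{equation}
R_y=2\phi_yf_y''\frac{N_+}N+\frac{if_yb_y^\dagger c+{\rm h.c.}}{\sqrt{\rho N}},\qquad
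R_y'=\frac{iu_ya_y^\dagger a(f)+{\rm h.c.}}{\sqrt{\rho N}} .
\end{equation}
The exact equation of motion is therefore
\begin{equation}
i[H,\Phi(f)]=\Phi({\cal D}f)+F(f),\qquad
F(f)=-\frac2{\sqrt\rho}\sum_y(V\phi f'')_yS_y+\frac12\sum_y\{(VZ)_y,R_y+R_y'\}.
\label{eom}
\end{equation}

\subsubsection{The nonlinear force}

The unitary $W(f)$ applies $e^{iA_f}$ to each particle. Since $\|A_fQ\delta_y\|=|f_y|/\sqrt N$ and $\|a(g)\|\le\sqrt N\|g\|$, every unit vector $\xi$ satisfies
\begin{equation}
\|b_yW(f)\xi\|\le\|b_y\xi\|+|f_y| .
\label{shift}
\end{equation}
Suppose $\sum_y|f_y|\le1$, and let $\psi'=W(sf)\psi$ with $|s|\le1$. Then $\|b_y\psi'\|\le r_y$, and so $\langle\psi',N_+\psi'\rangle\le CM\vol$. Using $c^\dagger c\le N$, $N_+\le N$ and $u_y^2\le C/\vol$, we obtain
\begin{align}
\|R_y\psi'\|&\le C|f_y|\min\big\{r_y,\ \rho^{-1/2}(\sqrt M+r_y)\big\},\\
\sum_y\|R_y'\psi'\|^2&\le\frac{C}{\rho\vol}\big(\|a(f)\psi'\|^2+\|f\|^2\big)
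\le C\min\Big\{1,\ \frac{(\sum_y|f_y|r_y)^2}{\rho\vol}\Big\}.
\end{align}
In the second line we used $\sum_ya_ya_y^\dagger=\sum_yn_y+\vol$ and $a(f)=\sum_yf_y^*b_y$.

Integrating Eq.~(\ref{Zcom}) in $s$, with the first entry of each minimum, gives $\|Z_y\psi'\|\le Cr_y$. Now take two such vectors $\psi'$ and $\psi''$, and apply the Cauchy-Schwarz inequality to Eq.~(\ref{eom}), with the second entry of each minimum. The result is
\begin{equation}
|\langle\psi',F(f)\psi''\rangle|\le C\rho^{-1/2}\sum_y|f_y|\sigma_y .
\label{force}
\end{equation}
By linearity, this holds for all $f$ when $\psi'=\psi''=\psi$. We also note that
\begin{equation}
\|\Phi(f)\psi\|\le2\sum_y|f_y|r_y .
\label{Phinorm}
\end{equation}

\subsubsection{Noise and response}

Fix a real $G=QG$ with $\sn G\le C$, and let $f=G\delta_x$ or $f=iG\delta_x$. Choose $t_2\ge t_1$, and let $C'$ denote constants that may also depend on $t_1$ and $t_2$.

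The matrix with columns $f_t$ has $\sn{\cdot}\le Ce^{C|t|}$. For $|t|\le t_1+t_2$ and small $\lambda$, Eq.~(\ref{force}) therefore applies to $\lambda f_t$. The averages over $x$ of $\sum_y|(f_t)_y|\sigma_y$ and of $\|\Phi(f_t)\psi\|^2$ are at most $C'M$.

We replace the field by the bounded normal operator $B(f)=[1-W(\lambda f)]/\lambda$. It satisfies
\begin{equation}
q(f)\equiv\|B(f)\psi\|^2=\|B(f)^\dagger\psi\|^2=\frac2{\lambda^2}\langle1-\cos\lambda\Phi(f)\rangle\le\langle\Phi(f)^2\rangle .
\end{equation}

First, $q$ is almost invariant under the flow. Duhamel's formula and Eq.~(\ref{eom}) give
\[
\frac d{dt}W(\lambda f_t)=i[H,W(\lambda f_t)]-i\int_0^1ds\,W(s\lambda f_t)F(\lambda f_t)W((1-s)\lambda f_t).
\]
Taking expectations and using Eqs.~(\ref{stat}) and (\ref{force}), we find
\begin{equation}
\overline{|q(f_t)-q(f)|}\le C'\Big(\frac M{\lambda\sqrt\rho}+\frac1{\lambda^2T}\Big).
\label{inv}
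\end{equation}

Second, the commutators of the $B$'s are almost canonical. Applying Duhamel's formula twice gives
\[
[B(f)^\dagger,B(g)]=\int_0^1\!\!\int_0^1ds\,ds'\,W(-s\lambda f)W(s'\lambda g)\,[\Phi(f),\Phi(g)]\,W((1-s')\lambda g)W((s-1)\lambda f).
\]
By Eq.~(\ref{shift}), the operator-valued terms of Eq.~(\ref{ccr}) contribute at most $C\|f\|\|g\|M/\rho$ to the expectation. The remaining $c$-number multiplies a product of four unitaries, whose expectation differs from one by at most $\lambda(\|\Phi(f)\psi\|+\|\Phi(g)\psi\|)$. Put $B_s=B(f_s)$. Since the flow conserves $\im\langle\cdot,\cdot\rangle$, for $|s|\le t_2$ and $|t|\le t_1$ we have
\begin{equation}
\overline{\big|\langle[B_s^\dagger,B_{s+t}]\rangle-2i\im\langle f,f_t\rangle\big|}\le C'M(\lambda+\rho^{-1}).
\label{resp}
\end{equation}

Third, let $\tilde B_s=\int dt\,w(t)B_{s+t}$. The Fourier transform of $w$ has modulus $|m|\le1$. Plancherel's theorem, applied to the vector-valued function $B_s\psi$ restricted to $|s|\le t_1+t_2$, gives
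\[
\int_{|s|\le t_2}\|\tilde B_s\psi\|^2ds\le\int_{|s|\le t_1+t_2}q(f_s)\,ds .
\]
The same holds for the adjoints. By the Cauchy-Schwarz inequality,
\begin{equation}
\Big|\int_{|s|\le t_2}\langle[B_s^\dagger,\tilde B_s]\rangle\,ds\Big|\le2\int_{|s|\le t_1+t_2}q(f_s)\,ds .
\end{equation}
Up to the errors (\ref{resp}) and (\ref{inv}), the two sides are $4t_2|\gamma(f)|$ and $4(t_1+t_2)q(f)$. Since $\overline{q(f)}\le CM$, we conclude that
\begin{equation}
\overline{\langle\Phi(f)^2\rangle}\ge\overline{\gamma(f)}-CM\frac{t_1}{t_2}-C'M\Big(\lambda+\frac1{\lambda\sqrt\rho}+\frac1{\lambda^2T}\Big).
\end{equation}

Choose, in this order, $t_1$ large, $t_2/t_1$ large, $\lambda$ small, and $\rho$ and $T$ large. Write $\succeq$ for an inequality whose error is then an arbitrarily small multiple of $M+{\cal I}$. Together with Eq.~(\ref{filter}), we have proved
\begin{equation}
\overline{\langle\Phi(G\delta_x)^2\rangle}\succeq\frac{\Tr G^T\Gamma_XG}\vol,\qquad
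\overline{\langle\Phi(iG\delta_x)^2\rangle}\succeq\frac{\Tr G^T\Gamma_PG}\vol .
\label{key}
\end{equation}

\subsubsection{Depletion and energy}

Let $N_c=c^\dagger c$. For real symmetric $G=QG\,$,
\begin{equation}
\sum_x\big[\Phi(G\delta_x)^2+\Phi(iG\delta_x)^2\big]
=\frac2N\big[(2N_c+1)\,d\Gamma(G^2)+N_c\Tr G^2\big]\le4\,d\Gamma(G^2)+2\Tr G^2 .
\label{sum}
\end{equation}
The inequality holds because $d\Gamma(G^2)$ commutes with $N_c$ and vanishes when $N_c=N$. Taking $G=Q$ and using Eq.~(\ref{key}) gives the floor,
\begin{equation}
\nu\succeq\nu_B .
\label{floor}
\end{equation}

Next let $G_h=(\Lambda Q-h)^{1/2}$ and $G_\ell=(\Lambda Q-\ell)^{1/2}$. The binomial series shows that both have $\sn\cdot\le C$. Equations~(\ref{key}) and (\ref{sum}) with $G=G_h$ give
\begin{equation}
\Lambda\nu-(e-d)\succeq\Lambda\nu_B-(e_B-d_B).
\label{kin}
\end{equation}

To treat the interaction energy, put $g_x=Q\phi V^{1/2}\delta_x$, so that $\sum_x|g_x\rangle\langle g_x|=K$. Since $G_h^2=G_\ell^2+2K$,
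\[
\sum_x\Phi(G_h\delta_x)^2=\sum_x\Phi(G_\ell\delta_x)^2+2\sum_x\Phi(g_x)^2 .
\]
Insert this in Eq.~(\ref{sum}), and apply Eq.~(\ref{key}) to $G_\ell\delta_x$ and $iG_h\delta_x$. This gives
\begin{equation}
\Lambda(\nu-\nu_B)\succeq e-e_B-d+\tfrac12\overline{\langle\Phi(g_x)^2\rangle}.
\label{almost}
\end{equation}

By Eq.~(\ref{Z}), $Y_x=\Phi(g_x)+\rho^{-1/2}\sum_y(V^{1/2})_{xy}S_y$. Set $\lambda'=(\eta\rho)^{-1/2}$, and take $\rho$ large enough that $\lambda'\le1$ and $\lambda'\sum_y|(g_x)_y|\le1$.

For $|s|\le1$, the unitary $e^{is\lambda'Y_x}$ rotates each $a_y$ by a phase $\vartheta_y$, with $\sum_y\vartheta_y^2\le C/\rho$. Hence
\[
\|b_ye^{is\lambda'Y_x}\psi\|\le\|b_y\psi\|+|\vartheta_y|\,\|a_y\psi\|+u_y\sqrt N\,\|\vartheta u\|\le Cr_y .
\]
This estimate, Eq.~(\ref{shift}) and Duhamel's formula yield
\[
\overline{\big|\langle e^{i\lambda'Y_x}-e^{i\lambda'\Phi(g_x)}\rangle\big|}\le C\lambda'M/\sqrt\rho .
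\]
For $|Y|\le\eta\sqrt\rho$ one has $2(1-\cos\lambda'Y)/\lambda'^2\ge(1-\eta/12)Y^2$. Therefore, for $\eta\le1$,
\begin{equation}
\tfrac12\overline{\langle\Phi(g_x)^2\rangle}\ge\lambda'^{-2}\,\overline{\langle1-\cos\lambda'\Phi(g_x)\rangle}\ge d-\tau-C\sqrt\eta\,M .
\label{trunc}
\end{equation}

For small $\eta$, Eqs.~(\ref{floor}), (\ref{almost}) and (\ref{trunc}) give Eq.~(\ref{A}), and Eq.~(\ref{kin}) gives Eq.~(\ref{B}), except that the error still contains $\nu$ through $M$. Both inequalities are trivial if $\Lambda\nu\ge\Lambda\nu_B+e+d_B$. Otherwise $M\le C(1+e+{\cal I})$. This proves Eqs.~(\ref{A}) and (\ref{B}).

For Eq.~(\ref{Cc}), note that $Y_x^2\le2H_{\rm I}$, so that $\tau\vol\le2\langle H_{\rm I}^2\rangle/(\eta^2\rho)$. Furthermore,
\[
{\cal H}^2=H_{\rm K}^2+H_{\rm I}^2+2\sqrt{H_{\rm I}}\,H_{\rm K}\sqrt{H_{\rm I}}+\big[\sqrt{H_{\rm I}},[\sqrt{H_{\rm I}},H_{\rm K}]\big].
\]
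A single hop changes $\sqrt{H_{\rm I}}$ by at most $C/\sqrt\rho$. In the occupation basis, the absolute row sums of the hopping operator are at most $CN$. The double commutator thus has norm at most $C\vol$, and
\begin{equation}
H_{\rm K}^2+H_{\rm I}^2\le{\cal H}^2+C\vol .
\label{square}
\end{equation}
This completes the proof of the theorem.

\subsubsection{Weak disorder}

Let $\chi=Q1=1-\bar\phi\phi$ and $s^2=1-\bar\phi^{\,2}$. Then $|\chi_x|\le CU_*$ and $\|\chi\|^2=s^2\vol$. The zero-momentum operator is $\bar\phi c+a(\chi)/\sqrt\vol$, which gives
\begin{equation}
\tilde n\ge\rho s^2+(1-2s^2)\nu-\sqrt\rho\,|\langle\Phi(\chi)\rangle|/\vol .
\label{cross}
\end{equation}

At $U=0$, diagonal dominance of $-J\nabla^2+2V$ shows that the inverse of $\ell+|u\rangle\langle u|$ has $\sn\cdot\le C$. A Neumann series extends this to small $U_*$. Hence $g=\ell^{-1}\chi$ satisfies $|g_x|\le CU_*$.

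Since ${\cal D}(ig)=-\chi$, Eq.~(\ref{eom}) gives $\Phi(\chi)=F(ig)-i[H,\Phi(ig)]$. By Eqs.~(\ref{stat}), (\ref{force}) and (\ref{Phinorm}), the last term of Eq.~(\ref{cross}) is at most $CU_*M+C\sqrt{\rho U_*^2M}/T$ in magnitude. Thus, for any $\delta'>0$, small $U_*$ and large $T$, Eq.~(\ref{weak}) gives
\[
\tilde n\ge n_R+(1-\delta')\nu-\delta'(1+e+\rho U_*^2).
\]
Inserting Eq.~(\ref{A}), with ${\cal I}\le C$ and $\nu_B-\tilde n_0\to0$, proves the corollary.

\subsection{Quench from the noninteracting condensate}

Let all particles initially occupy $k=0$, and switch on the interaction and the potential at $t=0$. The occupations are multinomial, and
\begin{equation}
e=\rho\,\Delta{\cal E}+\frac{V_0}2-\frac{V_{k=0}}{2\vol},\qquad
0\le\Delta{\cal E}\equiv\frac{{\cal E}[1]-{\cal E}[\phi]}\vol\le CU_*^2 .
\end{equation}

To bound $e_B$, use the polar decomposition to choose an orthogonal $O$ with $\Tr(\ell^{1/2}Oh^{1/2})=\sum_j\Omega_j$. Put $A_1=\ell^{1/2}$ and $A_2=Oh^{1/2}$. In the Hilbert-Schmidt norm, $\|A_1-A_2\|_{\rm HS}^2=2\Tr K-4\vol e_B$. Since $2K=A_1^TA_1-A_2^TA_2$, we also have $\Tr K^2\le\frac\Lambda2\|A_1-A_2\|_{\rm HS}^2$. Together with $\Tr K\le V_0\vol$ and $\Tr K^2\ge\Tr(\phi V\phi)^2-C$, this yields
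\begin{equation}
e-e_B\ge\rho\,\Delta{\cal E}+\frac1{2\Lambda\vol}\sum_{x,y}\phi_x^2V_{x-y}^2\phi_y^2-\frac C\vol
\ge\rho\,\Delta{\cal E}+\frac{V_0^2}{2\Lambda}-\frac C\vol .
\label{exc}
\end{equation}
The disorder, the contact interaction and the QQI all contribute positively to the first bound, whatever the sign of $g_q$. By Eq.~(\ref{B}), the enhancement is therefore strict at all times in the thermodynamic limit, for bounded ${\cal I}$ and $\rho U_*^2$.

The product state also satisfies $\|H_{\rm K}\Psi_0\|\le\langle H_{\rm K}\rangle_0+(\|h\|\langle H_{\rm K}\rangle_0)^{1/2}$, where the subscript denotes the initial expectation. The binomial fourth moment gives $\|Z_x^2\Psi_0\|\le C(1+\rho U_*^2)$. Hence $\|{\cal H}\Psi_0\|\le C(1+\rho U_*^2)\vol$.

Suppose $\rho U_*^2$ stays bounded, so that $n_R$ is at most of the order of $\tilde n_0$. In boxes with $1\ll\vol\ll\rho$, Eq.~(\ref{Cc}) gives $\tau\to0$, and Eq.~(\ref{cor}) becomes
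\begin{equation}
\tilde n\ge\tilde n_0+n_R+\frac{\rho\,\Delta{\cal E}}\Lambda+\frac{V_0^2}{2\Lambda^2}-o(1).
\label{meso}
\end{equation}
The $o(1)$ refers to $\rho,T,\vol\to\infty$ with $\vol/\rho\to0$, and is uniform in $t_0$. In this regime the depletion itself stays strictly above its equilibrium value in every long time window.

\subsection{Arbitrary quench}

Now let $\Psi_0$ be the exact ground state for another interaction $V^i$ obeying Eq.~(\ref{ass}), in the same potential. Constants may also depend on $V^i$. A product trial state gives $0\le\langle{\cal H}^i\rangle_0\le V_0^i\vol/2$. Since $\Psi_0$ is an eigenstate, Eq.~(\ref{square}) bounds both $\|H_{\rm K}^i\Psi_0\|$ and $\|H_{\rm I}^i\Psi_0\|$ by $C\vol$.

The operators before and after the quench are related by
\[
Z=Z^i+\sqrt\rho\,[(\phi^i)^2-\phi^2],\qquad
H_{\rm K}=H_{\rm K}^i+\rho\langle\phi^i-\phi,h(\phi^i-\phi)\rangle+\sqrt\rho\sum_x({\cal U}_x-{\cal U}_x^i)Z_x^i .
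\]
Let $\zeta=\max_x(|\phi_x^i-\phi_x|+|{\cal U}_x^i-{\cal U}_x|)$, which is at most $CU_*$ by Eq.~(\ref{maxp}). The Cauchy-Schwarz inequality and $H_{\rm I}\ge\frac\kappa2\sum Z_x^2$ give
\begin{equation}
\|{\cal H}\Psi_0\|\le C(1+\rho\zeta^2)\vol,\qquad
e-e_B\ge\frac{\kappa\rho}4\,\overline{[(\phi^i)^2-\phi^2]^2}-C .
\end{equation}

The first bound shows that, for bounded $\rho\zeta^2$ and ${\cal I}$, the floor holds with vanishing error after any quench of the contact interaction, the QQI or both. No knowledge of the initial correlations is needed. It also shows that $\tau$ is negligible compared with $1+\rho\zeta^2$ when $(1+\rho\zeta^2)\vol\ll\rho$.

The second bound makes the enhancement explicit when the density mismatch dominates the quantum fluctuations. At weak disorder this mismatch has Fourier components $2\Delta_kU_k/(E_k+2V_k)$ to leading order. It is nonzero even if only the QQI is quenched, and gives an excess energy of order $\rho U_*^2$, as in Eq.~(\ref{plateau}).

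\section{Conclusions}\label{conc}

We have shown that the equilibrium Bogoliubov-Huang-Meng depletion is a lower bound for the time-averaged depletion under the exact dynamics of a weakly coupled lattice gas. The bound holds at arbitrarily late times and in any volume, whether the gas thermalizes, localizes or does neither. For the particles outside the deformed condensate it extends beyond weak disorder, with an error controlled by the energy and the soft-mode weight ${\cal I}$. The energy of the quench must appear as additional depletion or additional density fluctuations. In mesoscopic boxes it must appear as additional depletion, which establishes there, for all times, the enhancement of the total depletion predicted by quadratic theories \cite{Chen,Boudj}.

Several limitations remain. We have not shown that a steady state is reached, and we give no upper bound on the depletion. The thresholds $\rho_0$ and $T_0$ are not optimized, and the lattice spacing is kept fixed. In the thermodynamic limit, strict enhancement of the depletion alone still requires that the quench energy not collect entirely in macroscopic density defects. Excluding this at infinite times is an open problem.

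\subsection*{Data availability statement}
This work is analytical, and no data were generated.

\end{document}
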